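\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\vi}{\mathbf i}
\newcommand{\vj}{\mathbf j}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\vre}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

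\title[The Khintchine--Groshev theorem for all weights at once]
{The Khintchine--Groshev theorem for all weights at once and the dimension of the set of exceptional weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m+n\ge3$, let $W$ be a $\sigma$-compact set of weights for $m\times n$ matrices, and let $\psi(Q)=O(1/(Q\log Q))$ be continuous and non-increasing. We prove that almost every matrix is $\psi$-approximable for all weights in $W$ simultaneously if and only if $W$ has zero capacity for an explicit kernel. Otherwise almost every matrix has an exceptional weight in $W$. For $\psi(Q)=c/(Q\log Q)$, below a critical value of $c$ the exceptional weights have Hausdorff codimension exactly $2^{m+n-1}c/\zeta(m+n)$, and from the critical value on there are none. If the weights may vary slowly with the height, no such theorem survives: almost every matrix is badly approximable for some choice of variable weights.
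\end{abstract}

\maketitle

\section{Introduction}

Fix positive integers $m,n$ with $d:=m+n\ge3$. Let $G=\SL_d(\R)$, let $X=G/\SL_d(\Z)$ be the space of unimodular lattices in $\R^d$, and let $\mu$ be its invariant probability measure. We write $|\cdot|$ for the supremum norm, $\dim$ for Hausdorff dimension, and $U(\vre)$ for the set of lattices with a nonzero vector of norm less than $\vre$. To $A\in M_{m,n}(\R)$ we attach
\[
u_A=\begin{pmatrix}I_m&A\\0&I_n\end{pmatrix},\qquad
\Lambda_A=u_A\Z^d=\{(A\q+\p,\q):\p\in\Z^m,\ \q\in\Z^n\}.
\]
The space of \emph{weights} is the $(d-2)$-dimensional set
\[
\cW=\Big\{w=(\vi,\vj)\in\R_{>0}^m\times\R_{>0}^n:\ \sum i_k=\sum j_l=1\Big\}.
\]
A weight defines the quasinorms $\|x\|_\vi=\max|x_k|^{1/i_k}$ and $\|y\|_\vj=\max|y_l|^{1/j_l}$. The letter $\psi$ always denotes a continuous non-increasing function $[1,\infty)\to(0,\infty)$. We call $A$ \emph{$(\psi,w)$-approximable} if
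\begin{equation}\label{eq:approx}
\|A\q+\p\|_\vi<\psi(\|\q\|_\vj)
\end{equation}
for infinitely many $(\p,\q)\in\Z^m\times(\Z^n\smallsetminus\{0\})$.

Much is known when $w$ is fixed. By the weighted Khintchine--Groshev theorem, which goes back to Schmidt \cite{Sc}, almost every $A$ is $(\psi,w)$-approximable exactly when $\int\psi=\infty$. For $\psi(Q)=c/Q$ the exceptional matrices correspond to trajectories that avoid a set $U(\vre)$. Kleinbock and Mirzadeh \cite{KMi1} showed that the matrices for which \eqref{eq:approx} then has no solution have codimension $\gg c/\log(1/c)$. They asked for the precise size of such exceptional sets, expecting a codimension asymptotically linear in $c$, as Simmons \cite{Si} had found for equal weights. They later proved a dimension drop for orbits avoiding an arbitrary open set \cite{KMi2}.

Some of the deepest questions in the subject involve many weights at once. Schmidt's conjecture, proved by Badziahin, Pollington and Velani \cite{BPV}, concerns two weights, and a recent theorem of Wu \cite{Wu} handles countably many weights for all $m,n$. Littlewood's conjecture concerns the whole of $\cW$; see \cite{EKL}. On the metric side, Gallagher's theorem \cite{Ga} describes what happens for $n=1$ when each solution of \eqref{eq:approx} may use its own weight.

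Here we take up the opposite metric question: when is a typical matrix $(\psi,w)$-approximable for \emph{every} $w$? The Khintchine--Groshev theorem does not answer it, since its null set depends on $w$, and we know of no earlier result on it. Thus we fix the matrix, let the weight vary, and ask for the precise size of
\[
E(A,\psi):=\{w\in\cW: A\text{ is not }(\psi,w)\text{-approximable}\}.
\]
To state the answer, put
\[
\kappa=\frac{2^{d-1}}{\zeta(d)},\qquad H(t)=\kappa\int_1^{e^t}\psi(Q)\,dQ,\qquad
K_\psi(w,w')=\exp H\Big(\frac1{|w-w'|}\Big),
\]
with $K_\psi(w,w)=\exp H(\infty)$. Say that $W\subset\cW$ has \emph{positive $\psi$-capacity} if it carries a Borel probability measure $\sigma$ with $\iint K_\psi\,d\sigma\,d\sigma<\infty$, and \emph{zero $\psi$-capacity} otherwise. Our main result is the following.

\begin{thm}\label{main}
Suppose that
\begin{equation}\label{eq:bound}
\psi(Q)=O\Big(\frac1{Q\log Q}\Big)\quad\text{as }Q\to\infty,
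\end{equation}
and let $W\subset\cW$ be $\sigma$-compact.
\begin{itemize}
\item[\rm(a)] If $W$ has positive $\psi$-capacity, then $E(A,\psi)\cap W\ne\varnothing$ for almost every $A$.
\item[\rm(b)] If $W$ has zero $\psi$-capacity, then $E(A,\psi)\cap W=\varnothing$ for almost every $A$.
\end{itemize}
\end{thm}

A single point has zero capacity exactly when $\int\psi=\infty$, so for $W=\{w\}$ this is the classical criterion. The range \eqref{eq:bound} is where the transition takes place, as the next two corollaries show. Define
\[
L_w(A)=\liminf_{|\q|\to\infty}\ \|\q\|_\vj\,\log\|\q\|_\vj\ \min_{\p}\|A\q+\p\|_\vi .
\]
For each fixed $w$ this vanishes for almost every $A$.

\begin{cor}\label{cor:dim}
Let $W\subset\cW$ be non-empty and $\sigma$-compact. For almost every $A$ one has
\[
\sup_{w\in W}L_w(A)=\frac{\zeta(d)}{2^{d-1}}\dim W,
\]
and, for all $c>0$ smaller than this supremum,
\[
\dim\{w\in W:L_w(A)\ge c\}=\dim W-\frac{2^{d-1}}{\zeta(d)}\,c .
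\]
\end{cor}

In the space of weights the codimension is therefore exactly linear in $c$, over the whole range of $c$. For $W=\cW$ the capacity condition becomes an integral test.

\begin{cor}\label{cor:test}
Suppose that $Q\psi(Q)\log Q$ is bounded or tends to infinity. The set of matrices that are $(\psi,w)$-approximable for all $w\in\cW$ has full measure if
\begin{equation}\label{eq:test}
\int_1^\infty\exp\Big(\frac{2^{d-1}}{\zeta(d)}\int_1^{e^t}\psi(Q)\,dQ\Big)\frac{dt}{t^{d-1}}=\infty,
\end{equation}
and measure zero otherwise. Moreover, $\sup_{w\in\cW}L_w(A)$ is attained for almost every $A$.
\end{cor}

For example, with $\langle\cdot\rangle$ denoting the distance to $\Z$, almost every $(\alpha,\beta)\in\R^2$ satisfies
\[
\max_{0<s<1}\ \liminf_{q\to\infty}\ q\log q\,\max\big(\langle q\alpha\rangle^{1/s},\langle q\beta\rangle^{1/(1-s)}\big)=\frac{\zeta(3)}4 .
\]

In particular, a typical matrix misses being badly approximable by a full logarithm, whatever the weight. Our second theorem shows that this depends on the weights being constant. Let
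\[
\fa=\{v\in\R^d:v_1+\dots+v_m=v_{m+1}+\dots+v_d\},\qquad \fa^+=\fa\cap\R^d_{>0},
\]
and for $v\in\fa$ put $g_v=\diag(e^{v_1},\dots,e^{v_m},e^{-v_{m+1}},\dots,e^{-v_d})$. Weights correspond to rays in $\fa^+$.

\begin{thm}\label{thm:bounded}
Let $V$ be a hyperplane in $\fa$, let $\mathbf e\in\fa\smallsetminus V$, and let $\fc\subset V$ be a closed cone contained in $\fa^+\cup\{0\}$. For every $\eta>0$ there is $\vre>0$ with the following property. For almost every $A$ there is an $\eta$-Lipschitz function $f:V\to\R$, with $f(0)=0$ and $f(x)=o(|x|)$ as $|x|\to\infty$, such that
\[
g_{x+f(x)\mathbf e}\Lambda_A\notin U(\vre)\quad\text{for all sufficiently large }x\in\fc .
\]
\end{thm}

Take $\fc$ to be the ray through $w$, take $\mathbf e$ tangent to $\cW$, and put $w(t)=w+f(tw)\mathbf e/t$. Then $w(t)\to w$, and the trajectory $\{g_{tw(t)}\Lambda_A:t>0\}$ is bounded. Thus \emph{almost every matrix is badly approximable for some variable weights converging to any prescribed weight}. Bad approximability for variable weights was studied by Kleinbock and Neckrasov \cite{KN}. When these weights are chosen in advance, the badly approximable matrices form a null set, which they proved to have full dimension. For $d\ge4$, Theorem \ref{thm:bounded} even gives bounded trajectories of perturbed cones of dimension $d-2\ge2$.

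Theorem \ref{main} is a covering statement. Each lattice vector solves \eqref{eq:approx} for a small set of weights, and the question is whether these sets cover $W$ infinitely often. For independent random arcs on a circle this is Dvoretzky's problem. It was solved by Shepp \cite{Sh}, and the capacity criterion is due to Kahane \cite{Ka2}. Lyons \cite{Ly} proved the analogue for percolation on trees. See \cite{AM,Zh} for recent results on independent coverings, and \cite{HSSZ} for coverings of the circle driven by arithmetic sequences.

Our sets are not independent. Poisson limit laws for cusp excursions of the diagonal group are known \cite{DF,BG2}, but we need much more than convergence in law, because the weights that remain uncovered depend on the entire past. Two observations make this manageable. First, averaging over a single entry of $A$ separates past from future for all weights simultaneously. Second, the probability that one short stretch of time completes the covering of an \emph{arbitrary} set is governed, up to a summable error, by first and second moments. This lets us replace the lattice by an independent model one stretch at a time, as in Lindeberg's proof of the central limit theorem.

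The paper is organized as follows. In \S\ref{sec:avg} we prove the averaging lemma, and in \S\ref{sec:cor} we deduce the two corollaries from Theorem \ref{main}. In \S\ref{sec:red} that theorem is reduced to a statement about coverings, which is proved in \S\S\ref{sec:meas}--\ref{sec:zero}. Theorem \ref{thm:bounded} is proved in \S\ref{sec:bdd}, and \S\ref{sec:rem} lists what remains open.

\section{Effective equidistribution implies averaging in one entry}\label{sec:avg}

The lattice $\Lambda_A$ depends only on $A$ modulo integer matrices. We write $\PP$ and $\EE$ for Lebesgue measure and the integral on the torus $M_{m,n}(\R)/M_{m,n}(\Z)$.

Let $\nu$ be Lebesgue measure on $\R^d$ divided by $2\zeta(d)$. For a Borel set $\Pi=-\Pi$ of finite measure, let $N_\Pi(\Lambda)$ be the number of pairs $\pm z$ of primitive vectors of $\Lambda$ in $\Pi$. Since $d\ge3$, the formulas of Siegel \cite{Sie} and Rogers \cite{R} give, for disjoint $\Pi,\Pi'$,
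\begin{equation}\label{eq:rogers}
\begin{gathered}
\mu(N_\Pi)=\nu(\Pi),\qquad \mu\big(N_\Pi(N_\Pi-1)\big)=\nu(\Pi)^2,\\
\mu(N_\Pi N_{\Pi'})=\nu(\Pi)\nu(\Pi').
\end{gathered}
\end{equation}
Here $\mu(\varphi)$ means $\int\varphi\,d\mu$. In particular $\mu(U(\vre))\ll\vre^d$.

Let $\cA=\R+C_c^\infty(X)$, and put $\lfloor v\rfloor=\min_kv_k$. There are $\ell\ge1$ and $0<\gamma<1$ for which the following two estimates hold for all $\varphi_1,\varphi_2\in\cA$. The first is decay of correlations \cite[\S2.4]{KM1}: for $g\in G$,
\begin{equation}\label{eq:mix}
\big|\mu\big((\varphi_1\circ g)\,\varphi_2\big)-\mu(\varphi_1)\mu(\varphi_2)\big|\ll\|g\|^{-\gamma}\|\varphi_1\|_{C^\ell}\|\varphi_2\|_{C^\ell}.
\end{equation}
The second is effective equidistribution: for $r\in\{1,2\}$ and $v_i\in\fa^+$,
\begin{equation}\label{eq:equi}
\Big|\EE\prod_{i\le r}\varphi_i(g_{v_i}\Lambda_A)-\prod_{i\le r}\mu(\varphi_i)\Big|\ll e^{-\gamma\rho}\prod_{i\le r}\|\varphi_i\|_{C^\ell}.
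\end{equation}
Here $\rho=\lfloor v_1\rfloor$ if $r=1$, and $\rho=\min(\lfloor v_1\rfloor,\lfloor v_2\rfloor,|v_1-v_2|)$ if $r=2$. This is \cite[Theorem 1.1]{BG1}, due to Bj\"orklund and Gorodnik; the case $r=1$ goes back to Kleinbock and Margulis \cite{KM2}.

Let $Y$ be the $m\times n$ matrix with $(1,1)$ entry $1$ and all other entries $0$, and put
\[
\chi(v)=v_1+v_{m+1},\qquad \mathcal M_sF(A)=\int_0^1F(A+he^{-s}Y)\,dh .
\]
Note that $g_vu_{hY}=u_{he^{\chi(v)}Y}\,g_v$.

For $R\ge1$, an \emph{$R$-set} is a subset of $X$ consisting of the lattices that have a primitive vector in $\Pi$ and a primitive vector in $\Pi'$, where each of $\Pi,\Pi'\subset[-e^R,e^R]^d$ is a union of at most $2^d$ boxes with sides parallel to the axes. We allow $\Pi=\Pi'$. The next lemma uses a second moment along a unipotent subgroup, as in \cite[\S4]{BG1}.

\begin{lem}\label{lem:avg}
There are $c_0,M_0>0$, depending only on $m,n$, with the following property. Let $r\in\{1,2\}$, $s\in\R$ and $\Delta\ge1$. For $i\le r$ let $\Omega_i$ be an $R$-set and let $v_i\in\fa^+$ satisfy
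\[
\Delta/2\le\chi(v_i)-s\le10\Delta,\qquad\lfloor v_i\rfloor\ge M_0\Delta .
\]
If $r=2$, assume also that $|v_1-v_2|\ge M_0\Delta$. Then $F(A)=\prod_i1_{\Omega_i}(g_{v_i}\Lambda_A)$ satisfies
\[
\EE\Big|\mathcal M_sF-\prod_i\mu(\Omega_i)\Big|\ll e^{dR-c_0\Delta}.
\]
\end{lem}

\begin{proof}
We may assume that $\Delta$ is large. For small $\vre>0$ let $\mathcal O=\{g:\|g^{\pm1}-I\|<\vre\}$. Choose a smooth probability density $\vartheta$ supported in $\mathcal O$ whose derivatives of order at most $\ell$ have $L^1$ norm $O(\vre^{-\ell})$. Put
\[
\varphi_i^+=\vartheta*1_{\mathcal O\Omega_i\cup U(\vre)},\qquad
\varphi_i^-=1-\vartheta*1_{\mathcal O\Omega_i^c\cup U(\vre)} .
\]
These functions lie in $\cA$ by Mahler's criterion. They have $C^\ell$ norm $O(\vre^{-\ell})$ and satisfy $0\le\varphi_i^-\le1_{\Omega_i}\le\varphi_i^+\le1$. A lattice at which they differ has a primitive vector that either has norm $O(\vre)$ or lies within $O(\vre e^R)$ of the boundary of one of the boxes. Hence $\mu(\varphi_i^+-\varphi_i^-)\ll\vre e^{dR}$.

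Fix a sign, write $\varphi_i=\varphi_i^\pm$, and put $F'(A)=\prod\varphi_i(g_{v_i}\Lambda_A)$ and $L_i=e^{\chi(v_i)-s}$. Then
\[
\EE(\mathcal M_sF')^2=\int_0^1\!\!\int_0^1\EE\prod_i\Psi_i(g_{v_i}\Lambda_A)\,dh\,dh',
\qquad\Psi_i=(\varphi_i\circ u_{hL_iY})(\varphi_i\circ u_{h'L_iY}).
\]
We have $\|\Psi_i\|_{C^\ell}\ll\vre^{-2\ell}e^{O(\Delta)}$. So for large $M_0$, by \eqref{eq:equi}, the integrand equals $\prod\mu(\Psi_i)+O(\vre^{-4\ell}e^{-\Delta})$. By \eqref{eq:mix},
\[
\mu(\Psi_i)=\mu(\varphi_i)^2+O\big(\vre^{-2\ell}e^{-\gamma\Delta/2}|h-h'|^{-\gamma}\big).
\]
Also $\EE\mathcal M_sF'=\EE F'=\prod\mu(\varphi_i)+O(\vre^{-2\ell}e^{-\Delta})$. Since all the functions take values in $[0,1]$, it follows that
\[
\EE\Big(\mathcal M_sF'-\prod\mu(\varphi_i)\Big)^2\ll\vre^{-4\ell}e^{-\gamma\Delta/2}.
\]
The function $\mathcal M_sF$ lies between the two functions $\mathcal M_sF'$ obtained from the two signs. Taking $\vre=e^{-\gamma\Delta/(16\ell)}$ gives the lemma.
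\end{proof}

\section{Proving Corollaries \ref{cor:dim} and \ref{cor:test}}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:dim} assuming Theorem \ref{main}]
Let $\psi_c(Q)=c/(Q\log Q)$ for $Q\ge e$, extended by a constant to $[1,e]$. Then $K_{\psi_c}(w,w')\asymp|w-w'|^{-\kappa c}$, and
\begin{equation}\label{eq:sandwich}
E(A,\psi_c)\subset\{w:L_w(A)\ge c\}\subset E(A,\psi_{c'})\qquad(0<c'<c).
\end{equation}
By Frostman's lemma, a $\sigma$-compact set has positive $\psi_c$-capacity if its dimension exceeds $\kappa c$, and zero $\psi_c$-capacity if its dimension is less than $\kappa c$. Applying Theorem \ref{main} for rational $c$ gives the first assertion.

For the second we use the intersection method of Hawkes \cite{Haw}. For $0<\beta<d$ there is a random compact set $\Gamma_\beta\subset[0,1]^d$, the limit set of fractal percolation, with the following properties for every $\sigma$-compact $S\subset[0,1]^d$ (see \cite[\S9.1]{MP}). If $\dim S<\beta$, then $S\cap\Gamma_\beta=\varnothing$ almost surely. In general, the essential supremum of $\dim(S\cap\Gamma_\beta)$ is $\max(\dim S-\beta,0)$.

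Take $\Gamma_\beta$ independent of $A$, fix $0<c<\kappa^{-1}\dim W$, and let $S_A=E(A,\psi_c)\cap W$. This set is $\sigma$-compact. The condition $S_A\cap\Gamma_\beta\neq\varnothing$ is a countable union of closed conditions on $(A,\Gamma_\beta)$, so Fubini's theorem applies to it.

If $\beta>\dim W-\kappa c$, then almost surely $\dim(W\cap\Gamma_\beta)<\kappa c$. Apply Theorem \ref{main}(b) to $W\cap\Gamma_\beta$. It shows that for almost every $A$ the set $S_A$ almost surely misses $\Gamma_\beta$, so $\dim S_A\le\beta$.

If $\beta<\dim W-\kappa c$, then $\dim(W\cap\Gamma_\beta)>\kappa c$ with positive probability. By Theorem \ref{main}(a), for almost every $A$ the set $S_A$ meets $\Gamma_\beta$ with positive probability, so $\dim S_A\ge\beta$.

Thus $\dim S_A=\dim W-\kappa c$ for almost every $A$ and all rational $c$ in the range. Now use \eqref{eq:sandwich} and monotonicity in $c$.
\end{proof}

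\begin{proof}[Proof of Corollary \ref{cor:test} assuming Theorem \ref{main}]
If $Q\psi(Q)\log Q\to\infty$, then \eqref{eq:test} holds, and $E(A,\psi)=\varnothing$ for almost every $A$ by Corollary \ref{cor:dim}. So assume \eqref{eq:bound}.

For $0<r<1$, partition $\cW$ into $O(r^{2-d})$ sets of diameter less than $r$. The Cauchy--Schwarz inequality gives $(\sigma\times\sigma)\{|w-w'|<r\}\gg r^{d-2}$ for every probability measure $\sigma$ on $\cW$. Lebesgue measure satisfies the reverse inequality. As $K_\psi$ is a non-increasing function of the distance, $\cW$ has positive capacity if and only if Lebesgue measure has finite energy. This means that $\int_0^1e^{H(1/r)}r^{d-3}\,dr<\infty$, which is the negation of \eqref{eq:test}.

Finally, take $\psi$ with
\[
\psi(Q)=\frac1{\kappa Q\log Q}\Big(d-2-\frac2{\log\log Q}\Big)\quad\text{for large }Q .
\]
Then $e^{H(t)}\asymp t^{d-2}(\log t)^{-2}$ for large $t$, and the integral in \eqref{eq:test} converges. Hence almost every $A$ has a weight $w\in E(A,\psi)$. This weight satisfies $L_w(A)\ge(d-2)/\kappa$.
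\end{proof}

\section{Reduction to a covering problem}\label{sec:red}

A $\sigma$-compact set has positive capacity if and only if one of its compact subsets does. It therefore suffices to prove Theorem \ref{main} for compact $W$. In \S\S\ref{sec:red}--\ref{sec:zero} we fix a non-empty compact $W\subset\cW$ and a function $\psi$ satisfying \eqref{eq:bound}. Implicit constants may depend on $m,n,W,\psi$. Note that $H'(t)\ll1/t$.

For $z=(x,y)\in\R^m\times\R^n$ with nonzero coordinates put
\[
\bar z=(-\log|x_1|,\dots,-\log|x_m|,\log|y_1|,\dots,\log|y_n|),\qquad\omega(z)=-\log|z_1\cdots z_d| .
\]
For $w=(\vi,\vj)=(w_1,\dots,w_d)$ put
\[
\lambda_w(z)=-\log\|x\|_\vi=\min_{k\le m}\frac{\bar z_k}{w_k},\qquad
\tau_w(z)=\log\|y\|_\vj=\max_{k>m}\frac{\bar z_k}{w_k}.
\]
Fix $\tau_0\ge2$ such that $\psi(Q)\le1/Q$ for $Q\ge e^{\tau_0}$, and let
\[
D_w=\{(x,y)\in\R^d:\ \|y\|_\vj>e^{\tau_0},\ \|x\|_\vi<\psi(\|y\|_\vj)\}.
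\]
The sets $\{\|x\|_\vi<r\}$ and $\{\|y\|_\vj<r\}$ have volumes $2^mr$ and $2^nr$. Hence
\begin{equation}\label{eq:vol}
\nu\big(D_w\cap\{t<\tau_w\le t'\}\big)=H(t')-H(t)\qquad(\tau_0\le t\le t').
\end{equation}
If $z\in D_w$ and $\tau=\tau_w(z)$, then the numbers $\bar z_k-\tau w_k$ for $k\le m$ and $\tau w_k-\bar z_k$ for $k>m$ are non-negative, and their sum is $\omega(z)$. Therefore
\begin{equation}\label{eq:ray}
g_{\tau w}z\in[-1,1]^d\quad\text{and}\quad|\bar z-\tau w|\le\omega(z).
\end{equation}

We now discretize. Put $T_b=b^{5/4}$ for positive integers $b$. Cut each unit cube $v+[0,1)^d$ with $v\in\Z^d$ and $T_b\le\chi(v)<T_{b+1}$ into half-open cubes of side $1/b$. The preimage $C$ of such a small cube under $z\mapsto\bar z$ is a symmetric union of $2^d$ boxes. We call $C$ a \emph{cell of order $b$} if it contains a point $z$ with
\[
z\in D_w\text{ for some }w\in W\quad\text{and}\quad\omega(z)\le2d\log b .
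\]
For each cell fix such a pair $z,w$, and put $v_C=\tau_w(z)w$. We only use orders $b\ge b_*$, where $b_*$ is a large constant. Let $\cC_b$ be the set of cells of order $b$, and let $\cC(T)$ be the union of the $\cC_b$ with $T_b\le T$. For a family of cells, $\nu$ denotes the measure of their union.

The following facts about $C\in\cC_b$ are immediate from \eqref{eq:ray}. On $C$, all coordinates of $\bar z$ are $\asymp T_b$. Hence $\tau_w\asymp T_b$ on $C$ for every $w\in W$, and $\#\cC_b\le b^{O(1)}$. Moreover,
\begin{equation}\label{eq:vC}
g_{v_C}C\subset[-e,e]^d,\qquad\lfloor v_C\rfloor\gg T_b,\qquad\dist\big(\chi(v_C),[T_b,T_{b+1}]\big)\ll\log b .
\end{equation}
Conversely, since $\frac32\cdot\frac54<2$, \eqref{eq:ray} also gives:
\begin{equation}\label{eq:typical}
\begin{gathered}
\text{if $z\in D_w$, $\tau=\tau_w(z)$ is large and $\omega(z)\le\tfrac32d\log\tau$,}\\
\text{then $z$ lies in a cell of order $b$, where $T_b\asymp\tau$.}
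\end{gathered}
\end{equation}

Each cell determines two sets of weights,
\[
O^-(C)=\{w\in W:C\subset D_w\}\ \subset\ O^+(C)=\{w\in W:C\cap D_w\ne\varnothing\}.
\]
The second is open in $W$, because $\psi$ is continuous. Let $\xi_C(A)=1$ if $\Lambda_A$ has a primitive vector in $C$, and $\xi_C(A)=0$ otherwise. Put
\[
O^\pm(A,b_0)=\bigcup\{O^\pm(C):C\in\cC_b,\ b\ge b_0,\ \xi_C(A)=1\}.
\]

\begin{thm}\label{thm:cover}
{\rm(a)} If $W$ has positive $\psi$-capacity, then $\PP\big(W\subset O^+(A,b_0)\big)\to0$ as $b_0\to\infty$.

{\rm(b)} If $W$ has zero $\psi$-capacity, then $\PP\big(W\subset O^-(A,b_0)\big)=1$ for every $b_0$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main} assuming Theorem \ref{thm:cover}]
If $W\subset O^-(A,b_0)$ for all $b_0$, then $\Lambda_A\cap D_w$ is infinite for every $w\in W$. This proves (b).

For (a), we first note that almost every $A$ satisfies
\begin{equation}\label{eq:mult}
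\prod_{k\le m}|(A\q+\p)_k|\prod_{l\le n}\max(|q_l|,1)\ge(\log|\q|)^{-d}
\end{equation}
for all $\p$ and all large $\q$. Indeed, $A\q$ is uniformly distributed modulo $\Z^m$. So for a given $\q$ the inequality fails with probability $\ll(\log|\q|)^{m-1-d}/\prod\max(|q_l|,1)$. The sum of these bounds over $2^r\le\log|\q|<2^{r+1}$ is $O(2^{-r})$, and the Borel--Cantelli lemma applies.

Fix such an $A$ and any $w\in W$, and let $z=(A\q+\p,\q)\in D_w$ with $\tau=\tau_w(z)$ large. If $q_l=0$, the left side of \eqref{eq:mult} is at most $e^{-j_l\tau}$, while the right side is at least $\tau^{-d}$. This is impossible, so all coordinates of $z$ are nonzero and $\omega(z)\le d\log\tau$. By \eqref{eq:typical}, for any $b_0$, all but finitely many points of $\Lambda_A\cap D_w$ lie in cells of order at least $b_0$.

By Theorem \ref{thm:cover}(a), for almost every $A$ there are $b_0$ and $w\in W\smallsetminus O^+(A,b_0)$. For this $w$, \eqref{eq:approx} has finitely many primitive solutions. Since $\psi$ is non-increasing, every solution is a multiple of a primitive solution. For almost every $A$ we have $A\q\notin\Z^m$ for all $\q\ne0$, and then only finitely many multiples of a given vector are solutions. Hence $w\in E(A,\psi)$.
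\end{proof}

The proof of Theorem \ref{thm:cover} uses the geometry of the sets $O^\pm(C)$ only through the next lemma.

\begin{lem}\label{lem:geom}
The following estimates hold uniformly.
\begin{itemize}
\item[\rm(i)] For $w\in W$ one has $\nu\{C\in\cC_b:w\in O^+(C)\}\ll1/b$.
\item[\rm(ii)] If $T\ge1$ and $J\subset W$ is non-empty with diameter at most $2/T$, then both
\[
\nu\{C\in\cC(T):J\subset O^-(C)\}\quad\text{and}\quad\nu\{C\in\cC(T):J\cap O^+(C)\ne\varnothing\}
\]
are equal to $H(T)+O(1)$.
\item[\rm(iii)] For $w,w'\in W$ one has $\nu\{C:w,w'\in O^+(C)\}\le H(1/|w-w'|)+O(1)$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{eq:bound}, the inequality
\begin{equation}\label{eq:thick}
\lambda_w\ge\tau_w+\log\tau_w-O(1)
\end{equation}
holds on $D_w$ and on every cell meeting $D_w$. The points satisfying \eqref{eq:thick} and $t\le\tau_w\le t+1$ lie in a box $\Pi_t$ centered at $0$ of volume $O(1/t)$. Markov's inequality for the function $|z_1\cdots z_d|^{-1/2}$ gives
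\begin{equation}\label{eq:tail}
\nu\{z\in\Pi_t:\omega(z)\ge\log t+u\}\ll e^{-u/2}/t\qquad(u\in\R).
\end{equation}

(i) On a cell of order $b$ meeting $D_w$, \eqref{eq:ray} gives $\chi(w)\tau_w(z)=\chi(\bar z)+O(\log b)$. So these cells lie in $O(b^{1/4})$ boxes $\Pi_t$ with $t\asymp b^{5/4}$.

(ii) Fix $w=(\vi,\vj)\in J$. Call a cell \emph{marginal} if it belongs to the second family but not to the first. Consider the marginal cells with $t\le T_b<2t$, where $t\le T$. When $z$ moves in such a cell and the weight moves in $J$, the functions $\lambda$ and $\tau$ change by at most some $\theta\ll t/T+t^{-4/5}$. Since $\psi$ is monotone, each such cell lies in the set
\[
\big\{e^{-\theta}\psi(e^\theta\|y\|_\vj)\le\|x\|_\vi<e^\theta\psi(e^{-\theta}\|y\|_\vj),\quad t'\le\tau_w\le t''\big\},
\]
where $t',t''\asymp t$. This set has $\nu$-measure
\[
e^{2\theta}\big(H(t''-\theta)-H(t'-\theta)\big)-e^{-2\theta}\big(H(t''+\theta)-H(t'+\theta)\big)\ll\theta .
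\]
Summing over dyadic $t\le T$ shows that the marginal cells have total measure $O(1)$.

The cells of the first family lie in $D_w\cap\{\tau_w\ll T\}$. By \eqref{eq:vol} their measure is at most $H(T)+O(1)$. By \eqref{eq:typical}, for a large constant $M$ the cells of the second family cover $D_w\cap\{M\le\tau_w\le T/M\}$, apart from points with $\omega>\frac32d\log\tau_w$. By \eqref{eq:tail} those points have measure $O(1)$. So the second family has measure at least $H(T)-O(1)$, and (ii) follows.

(iii) For $w=w'$ this follows from (ii). Let $\delta=|w-w'|>0$. By (ii), the cells in $\cC(1/\delta)$ contribute at most $H(1/\delta)+O(1)$.

Let $z$ lie in any other cell meeting both $D_w$ and $D_{w'}$. Write $\lambda,\tau,\lambda',\tau'$ for the values at $z$ of $\lambda_w,\tau_w,\lambda_{w'},\tau_{w'}$, so that $\tau\asymp\tau'\gg1/\delta$. We have $\bar z_k\ge\max(\lambda w_k,\lambda'w_k')$ for $k\le m$ and $\bar z_k\le\min(\tau w_k,\tau'w_k')$ for $k>m$. Summing gives
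\[
2\omega(z)\ge(\lambda-\tau)+(\lambda'-\tau')+\|\lambda\vi-\lambda'\vi'\|_1+\|\tau\vj-\tau'\vj'\|_1 .
\]
Since $\vi,\vi'$ are probability vectors, $\lambda\|\vi-\vi'\|_1\le2\|\lambda\vi-\lambda'\vi'\|_1$, and similarly for $\vj,\vj'$. Together with \eqref{eq:thick} this gives $\omega(z)\ge\log\tau+\tau\delta/8-O(1)$. By \eqref{eq:tail}, these cells have total measure $\ll\sum_{t\gg1/\delta}t^{-1}e^{-t\delta/16}\ll1$.
\end{proof}

By (i), we may assume that $\nu(C)\le1/2$ for every cell.

\section{A conditional measure estimate}\label{sec:meas}

Let $\cF_b$ be the algebra generated by the variables $\xi_C$ for all cells $C$ of order at most $b$. We show that, conditionally on any event in this algebra, later cells still obey the Siegel and Rogers formulas.

\begin{prop}\label{prop:cond}
There are an integer $k_0\ge2$ and $c>0$ such that the following holds for all large $b$, with $\epsilon_b=\exp(-cb^{1/4})$. Let $C\in\cC_b$.
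\begin{itemize}
\item[\rm(a)] For every $B\in\cF_{b-2}$,
\[
\big(\nu(C)-\nu(C)^2\big)\PP(B)-\epsilon_b\le\EE(1_B\xi_C)\le\nu(C)\PP(B)+\epsilon_b .
\]
\item[\rm(b)] For every $B\in\cF_{b-k_0}$ and every cell $C'\ne C$ of order at least $b$,
\[
\EE(1_B\xi_C\xi_{C'})\le\nu(C)\nu(C')\PP(B)+2\epsilon_b .
\]
\end{itemize}
\end{prop}

\begin{proof}
We first show that past events are almost invariant under small translations in the direction $Y$. Let $C_0$ be any cell, let $z\in C_0$ and let $h\in\R$. If $\xi_{C_0}(A+hY)\ne\xi_{C_0}(A)$, then some $(x,\q)\in\Lambda_A$ enters or leaves $C_0$ when $hq_1$ is added to $x_1$.

There are $O(\exp\sum_{k>m}\bar z_k)$ possible $\q$. For each of them, $x_1$ must be within $|hq_1|$ of one of four fixed numbers, and $|x_k|\ll e^{-\bar z_k}$ for $2\le k\le m$. As $A\q$ is uniformly distributed modulo $\Z^m$,
\[
\PP\big(\xi_{C_0}(A+hY)\ne\xi_{C_0}(A)\big)\ll|h|e^{\chi(\bar z)-\omega(z)}\ll|h|e^{\chi(\bar z)} .
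\]
For a fixed $k\ge2$ put
\[
\Delta_k=\tfrac12(T_b-T_{b-k+1})\sim\tfrac58(k-1)b^{1/4},\qquad s_k=T_b-\Delta_k .
\]
There are $b^{O(1)}$ cells of order at most $b-k$, and on each of them $\chi(\bar z)\le s_k-\Delta_k+2$. Since $\PP$ is translation invariant, for $B\in\cF_{b-k}$ and any measurable $F$ with $0\le F\le1$ we obtain
\begin{equation}\label{eq:inv}
\big|\EE(1_BF)-\EE(1_B\mathcal M_{s_k}F)\big|\le b^{O(1)}e^{-\Delta_k}.
\end{equation}

(a) By \eqref{eq:vC}, $\xi_C(A)=1_\Omega(g_{v_C}\Lambda_A)$ for a $1$-set $\Omega$. By \eqref{eq:rogers}, $\nu(C)-\nu(C)^2\le\mu(\Omega)\le\nu(C)$. Apply \eqref{eq:inv} with $k=2$, and then Lemma \ref{lem:avg} with $r=1$, $s=s_2$ and $\Delta=\Delta_2$. Its hypotheses hold by \eqref{eq:vC}.

(b) Let $b'$ be the order of $C'$. There are three cases.

If $b'\ge b+2$, apply (a) to $C'$ and $B\cap\{\xi_C=1\}$, and then to $C$ and $B$.

If $b'\le b+1$ and $|v_C-v_{C'}|\ge M_0\Delta_2$, argue as in (a) with $F=\xi_C\xi_{C'}$ and $r=2$. The lemma applies because $T_{b+2}-s_2\sim5\Delta_2$.

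If $b'\le b+1$ and $|v_C-v_{C'}|<M_0\Delta_2$, then $\xi_C\xi_{C'}=1_\Omega(g_{v_C}\Lambda_A)$ for a single $R$-set $\Omega$ with $R=1+M_0\Delta_2$. By \eqref{eq:rogers}, $\mu(\Omega)\le\nu(C)\nu(C')$. Choose $k_0$ with $c_0(k_0-1)\ge dM_0+2$. Apply \eqref{eq:inv} with $k=k_0$, and then Lemma \ref{lem:avg} with $r=1$, $s=s_{k_0}$ and $\Delta=\Delta_{k_0}$. The error in the lemma is $O(e^{-\Delta_2})$.

In all cases a sufficiently small $c$ gives the stated bounds.
\end{proof}

\section{Positive capacity: proof of Theorem \ref{thm:cover}(a)}\label{sec:pos}

We first compute the probability that one or two given weights stay uncovered, with a relative error that does not grow with time.

\begin{lem}\label{lem:surv}
Let $S\subset W$ have one or two elements, and let $b_0$ be large. For $b\ge b_0$ let $\cD_b$ be the set of $C\in\cC_b$ with $S\cap O^+(C)\ne\varnothing$. Let $P_b(S)$ be the probability that $\xi_C=0$ for all $C\in\cD_{b_0}\cup\dots\cup\cD_b$. Then, uniformly in $S$ and $b$,
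\[
P_b(S)=\exp\Big(-\sum_{a=b_0}^b\nu(\cD_a)+O(1/b_0)\Big).
\]
\end{lem}

\begin{proof}
Let $B_b$ be the event in question, and write $P_b=\PP(B_b)$, $p_b=\nu(\cD_b)$ and $N_b=\sum_{C\in\cD_b}\xi_C$. For $b<b_0$ let $B_b$ be the whole space and let $N_b=0$. By Lemma \ref{lem:geom}(i) there is a constant $M$ with $p_b\le(M-1)/b$. We have the pointwise inequalities
\[
1_{B_{b-2}}N_b-1_{B_{b-k_0-1}}N_b(N_b-1+N_{b-1})\le1_{B_{b-1}\smallsetminus B_b}\le1_{B_{b-2}}N_b .
\]
Proposition \ref{prop:cond} therefore gives
\begin{equation}\label{eq:rec}
P_{b-1}-P_b=p_bP_{b-2}+O\big(b^{-2}P_{b-k_0-1}+b^{O(1)}\epsilon_{b-1}\big).
\end{equation}
Suppose inductively that $P_a\ge(1-M/a)P_{a-1}$ for $b_0\le a<b$. Then $P_{b-1}\ge b^{-2M}$, and both $P_{b-2}$ and $P_{b-k_0-1}$ equal $P_{b-1}(1+O(1/b))$. So \eqref{eq:rec} becomes
\[
P_b/P_{b-1}=1-p_b+O(b^{-2}).
\]
For large $b_0$ this continues the induction. Multiplying these relations proves the lemma.
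\end{proof}

The rest is Billard's second moment argument; see \cite[Ch.~11]{Ka1}.

\begin{proof}[Proof of Theorem \ref{thm:cover}(a)]
Let $\sigma$ be a probability measure on $W$ of finite energy. Let $Z_b$ be the compact set obtained from $W$ by removing $O^+(C)$ for all cells $C$ of orders $b_0,\dots,b$ with $\xi_C=1$. Put
\[
F_b=\int_{Z_b}\frac{d\sigma(w)}{P_b(\{w\})},\qquad
I_{b_0}(w,w')=\sum_{a\ge b_0}\nu\{C\in\cC_a:w,w'\in O^+(C)\}.
\]
Then $\EE F_b=1$, and by Lemma \ref{lem:surv},
\[
\EE F_b^2=\iint\frac{P_b(\{w,w'\})}{P_b(\{w\})P_b(\{w'\})}\,d\sigma\,d\sigma
\le e^{O(1/b_0)}\iint e^{I_{b_0}}\,d\sigma\,d\sigma .
\]
By Lemma \ref{lem:geom}(iii), $e^{I_{b_0}}\ll K_\psi$. Wherever $K_\psi$ is finite, $I_{b_0}$ is the tail of a convergent series. By dominated convergence, the last bound, which is independent of $b$, tends to $1$ as $b_0\to\infty$.

The Cauchy--Schwarz inequality gives $\PP(Z_b\ne\varnothing)\ge1/\EE F_b^2$. The sets $Z_b$ are compact and decreasing. Hence their intersection $W\smallsetminus O^+(A,b_0)$ is non-empty with probability tending to $1$.
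\end{proof}

\section{Independent cells and replacement: proof of Theorem \ref{thm:cover}(b)}\label{sec:zero}

Assume that $W$ has zero $\psi$-capacity. Fix a large $r_0$, and for $r\ge r_0$ form the groups of cells
\[
\cG_r=\bigcup_{r^2+k_0\le b<(r+1)^2}\cC_b,\qquad\cG=\bigcup_{r\ge r_0}\cG_r .
\]
By Lemma \ref{lem:geom}(i),
\begin{equation}\label{eq:group}
\nu\{C\in\cG_r:w\in O^+(C)\}\ll1/r\qquad(w\in W).
\end{equation}
For a given $w$, the cells with $w\in O^+(C)$ omitted between $\cG_{r-1}$ and $\cG_r$ have measure $O(r^{-2})$. So Lemma \ref{lem:geom}(ii) remains true with $\cG\cap\cC(T)$ in place of $\cC(T)$, with constants depending on $r_0$.

Let $\xi'_C$, for $C\in\cG$, be independent $\{0,1\}$-valued variables with means $\nu(C)$, independent of $A$. We keep the symbols $\PP,\EE$ for the product space. We first treat this independent model, adapting the flow argument of Lyons \cite{Ly}. The passage from the tree to Euclidean space follows Pemantle and Peres \cite{PP}.

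\begin{prop}\label{prop:indep}
Almost surely, $W$ is covered by finitely many of the sets $O^-(C)$ with $C\in\cG$ and $\xi'_C=1$.
\end{prop}

\begin{proof}
In this proof constants may depend on $r_0$. Call $C$ \emph{active} if $\xi_C'=1$. Partition $(0,1]^d$ into dyadic cubes of side $2^{-k}$, and call their non-empty intersections with $W$ \emph{pieces of level $k$}. For a piece $J$ let $V_J$ be the event that $J$ is not covered by finitely many sets $O^-(C)$ with $C$ active, and put $s_J=\PP(V_J)$. Suppose that $s_W>0$. We will construct a measure of finite energy on $W$.

Put $h_k=e^{H(2^k)}$. Fix a piece $I$ of level $k-1$, and let $J,J'$ range over the at most $2^d$ pieces of level $k$ inside it. Call a cell \emph{early} if it lies in $\cC(2^k)$, and \emph{late} otherwise. Let $V_J^*$ be the event defined like $V_J$ using only late cells, and put $q_J=\PP(V_J^*)$.

On $V_J$, the event $V_J^*$ occurs and no early cell with $J\subset O^-(C)$ is active. By independence and Lemma \ref{lem:geom}(ii),
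\begin{equation}\label{eq:upper}
s_J\ll q_J/h_k .
\end{equation}
Next consider the early cells with $I\cap O^+(C)\ne\varnothing$. By Lemma \ref{lem:geom}(i) and (ii), they satisfy $\sum\nu(C)\le H(2^k)+O(1)$ and $\sum\nu(C)^2\ll1$. So with probability $\gg1/h_k$ none of them is active. The events $V_J^*$ are decreasing, so $\PP(V_J^*\cap V_{J'}^*)\ge q_Jq_{J'}$ by Harris's inequality \cite{Har}. Consequently
\[
\PP(V_J\cap V_{J'})\gg q_Jq_{J'}/h_k\gg h_ks_Js_{J'} .
\]
Now $V_I=\bigcup_JV_J$, and $1\le N-2^{-d}N(N-1)$ for $1\le N\le2^d$. Apply this to the number $N$ of events $V_J$ that occur. With $S_I=\sum_Js_J$, we get
\begin{equation}\label{eq:loss}
S_I-s_I\gg h_k\sum_{J\ne J'}s_Js_{J'} .
\end{equation}

Discard the pieces with $s_J=0$. Define masses on the others by $\sigma_W=1$ and $\sigma_J=\sigma_Is_J/S_I$. Summing over the pieces of level $k$, put
\[
a_k=\sum\sigma_J^2,\qquad\Phi_k=\sum\sigma_J^2/s_J .
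\]
Since $\sum_{J\subset I}\sigma_J^2/s_J=\sigma_I^2/S_I$, inequality \eqref{eq:loss} yields
\[
\Phi_{k-1}-\Phi_k\ge\sum_I\sigma_I^2\,\frac{S_I-s_I}{S_I^2}
\gg h_k\sum_I\sum_{J\ne J'}\sigma_J\sigma_{J'}=h_k(a_{k-1}-a_k).
\]
Also $\Phi_k\gg h_ka_k$ by \eqref{eq:upper}. Hence, for every $N$,
\begin{equation}\label{eq:energy}
\frac1{s_W}=\Phi_0\gg\sum_{k=1}^Nh_k(a_{k-1}-a_k)+h_Na_N=h_1+\sum_{k=1}^{N-1}(h_{k+1}-h_k)a_k .
\end{equation}

The masses $\sigma_J$ define a probability measure on nested sequences of pieces. Send each sequence to its limit point, which lies in the compact set $W$, and let $\sigma$ be the image measure. A piece of level $k$ is within distance $2^{-k}$ of only $O(1)$ others, so $(\sigma\times\sigma)\{|w-w'|\le2^{-k}\}\ll a_k$. Moreover,
\[
K_\psi(w,w')\le h_1+\sum_{k\ge1:\ |w-w'|\le2^{-k}}(h_{k+1}-h_k).
\]
By \eqref{eq:energy}, $\sigma$ has finite energy, contrary to our assumption on $W$.
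\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}(b)]
Fix $r_1\ge r_0$. For $r_0\le r\le r_1+1$, call a cell active according to $\xi$ if it lies in $\cG_{r_0}\cup\dots\cup\cG_{r-1}$, and according to $\xi'$ if it lies in $\cG_r\cup\dots\cup\cG_{r_1}$. Let $\pi_r$ be the probability that the sets $O^-(C)$ of the active cells cover $W$. We claim that
\begin{equation}\label{eq:swap}
\pi_{r+1}\ge\pi_r-O(r^{-2}),
\end{equation}
with a constant independent of $r_0$ and $r_1$.

The two models differ only in $\cG_r$. Let $S$ be the random subset of $W$ left uncovered by all the other groups. If $S=\varnothing$, both models cover $W$, and we put $\cD(S)=\varnothing$. Otherwise put
\[
\cD(S)=\{C\in\cG_r:S\subset O^-(C)\}.
\]
In both cases $\nu(\cD(S))\ll1/r$, by \eqref{eq:group}.

First let $\cG_r$ be governed by $\xi'$, and condition on a value $S\ne\varnothing$. Choose $w_0\in S$, and for each $C\in\cG_r\smallsetminus\cD(S)$ choose $w_C\in S\smallsetminus O^-(C)$. Suppose that $S$ is covered but no cell of $\cD(S)$ is active. Then there is an active $C\notin\cD(S)$ with $w_0\in O^-(C)$, and another active $C'$ with $w_C\in O^-(C')$. By independence and \eqref{eq:group}, this has probability $O(r^{-2})$. Thus
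\[
\pi_r\le\PP(S=\varnothing)+\EE\,\nu(\cD(S))+O(r^{-2}).
\]

Now let $\cG_r$ be governed by $\xi$. Any active cell of $\cD(S)$ completes the covering, so
\[
\pi_{r+1}\ge\PP(S=\varnothing)+\sum_{C}\EE\big(1_{C\in\cD(S)}\xi_C\big)-\sum_{C\ne C'}\EE\big(1_{C,C'\in\cD(S)}\xi_C\xi_{C'}\big).
\]
Once $\xi'$ is fixed, the events $\{C\in\cD(S)\}$ belong to $\cF_{r^2}$, while all cells of $\cG_r$ have order at least $r^2+k_0$. So Proposition \ref{prop:cond} applies to each of the $r^{O(1)}$ terms. It gives
\[
\pi_{r+1}\ge\PP(S=\varnothing)+\EE\,\nu(\cD(S))-\EE\,\nu(\cD(S))^2-r^{O(1)}\epsilon_{r^2},
\]
which proves \eqref{eq:swap}.

Summing \eqref{eq:swap} gives $\pi_{r_1+1}\ge\pi_{r_0}-O(1/r_0)$. By Proposition \ref{prop:indep}, $\pi_{r_0}\to1$ as $r_1\to\infty$. Hence $\PP\big(W\subset O^-(A,b_0)\big)\ge1-O(1/r_0)$ whenever $r_0^2\ge b_0$. Now let $r_0\to\infty$.
\end{proof}

\section{Bounded trajectories for variable weights}\label{sec:bdd}

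To prove Theorem \ref{thm:bounded} we show that the set of $v$ with $g_v\Lambda_A\in U(\vre)$ splits into well separated clusters at a sequence of scales, and then steer a graph around them. The decomposition is the sparsity argument of G\'acs \cite{Gac}, in the form used in \cite{DRS}, with mixing in place of independence.

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Identify $\fa=V\oplus\R\mathbf e$ with $\R^{d-2}\times\R$, and use the supremum norm in these coordinates. This changes Lipschitz constants only by a fixed factor. We may assume that $\eta<1$. Choose $\theta>0$ with $\lfloor v\rfloor\ge2\theta|v|$ on $\fc$, and let $\fc'=\{v:\lfloor v\rfloor\ge\theta|v|\}$. Implicit constants may depend on these data, but not on $L$, $k$ or $\vre$ below.

For a large $L$ put
\[
r_k=L^{k^2},\qquad R_k=L^{k^2+k},\qquad\rho=L^{-10d},
\]
so that $r_k/R_{k-1}=R_k/r_k=L^k$. Smoothing $1_{U(2\vre)}$ by a fixed bump function gives $\varphi\in\cA$ with $1_{U(\vre)}\le\varphi\le1$, $\|\varphi\|_{C^\ell}\ll1$ and $\mu(\varphi)\ll\vre^d$. Once $L$ is chosen, fix $\vre$ so that $\mu(\varphi)\le\rho/2$. Call $v\in\Z^{d-1}$ \emph{thin} if $g_v\Lambda_A\in U(\vre)$.

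\smallskip
\emph{Step 1: large configurations of thin points are rare.}
A $0$-tree with root $v\in\Z^{d-1}$ is the set $\{v\}$. A $k$-tree with root $v$ is the union of a $(k-1)$-tree with root $v$ and a $(k-1)$-tree with a root $v'$ such that $r_k<|v-v'|\le R_k$. A $k$-tree lies within $2R_k$ of its root, and the union in its definition is disjoint. The number $n_k$ of $k$-trees with a given root satisfies $n_k\le(3R_k)^{d-1}n_{k-1}^2$. Since $\sum_j(j^2+j)2^{-j}=8$, this gives $n_k\le L^{9d2^k}$.

For a $k$-tree $\cT$ with root $v$ put $F_\cT=\prod_{v'\in\cT}\varphi\circ g_{v'-v}$. Since $0\le\varphi\le1$, the Leibniz rule gives $\|F_\cT\|_{C^\ell}\le e^{O(R_k)}$. Let $m_k$ be the maximum of $\mu(F_\cT)$ over $k$-trees. For large $L$, applying \eqref{eq:mix} to the two halves of $\cT$ gives
\[
m_k\le m_{k-1}^2+e^{-cr_k}\le m_{k-1}^2+\tfrac14\rho^{2^k}
\]
with a fixed $c>0$. By induction $m_k\le\frac12\rho^{2^k}$.

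If the root satisfies $v\in\fc'$ and $|v|\ge r_{k+1}$, then for large $L$ \eqref{eq:equi} gives
\[
\PP(\text{all points of $\cT$ are thin})\le m_k+e^{O(R_k)-\gamma\theta r_{k+1}}\le\rho^{2^k}.
\]
So such a $v$ is the root of a $k$-tree of thin points with probability at most $L^{-d2^k}$. The series $\sum_k(3r_{k+2})^{d-1}L^{-d2^k}$ converges. By the Borel--Cantelli lemma, for almost every $A$ there is $T\ge r_2$ with this property: for every $k$, no $v\in\fc'$ with $|v|\ge T$ and $r_{k+1}\le|v|<r_{k+2}$ is the root of a $k$-tree of thin points. Fix such $A$ and $T$.

\smallskip
\emph{Step 2: clusters.}
Let $\cB_0$ be the set of thin points $v\in\fc'$ with $|v|\ge T$, and put
\[
\cB_k=\{v\in\cB_{k-1}:r_k<|v-v'|\le R_k\text{ for some }v'\in\cB_{k-1}\}.
\]
Say that the points of $\cB_{k-1}\smallsetminus\cB_k$ have \emph{level $k$}. Each point of $\cB_k$ is the root of a $k$-tree of thin points. By Step 1, every point of $\cB_0$ therefore has a level, and points of level $k$ have norm at least $r_{k+1}$.

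The distance between two points of level $k$ is either at most $r_k$ or greater than $R_k$. So these points form clusters of diameter at most $r_k$, at mutual distances greater than $R_k$.

\smallskip
\emph{Step 3: the graph.}
Fix $N$ and put $f_N=0$. We construct $1$-Lipschitz functions $f_{N-1},\dots,f_0$ on $V$, vanishing at $0$, such that
\begin{equation}\label{eq:dodge}
|y-f_{k-1}(x)|\ge r_k\quad\text{for every point $(x,y)$ of level }k .
\end{equation}
Given $f_k$, consider the clusters of level $k$ that contain a point $(x_0,y_0)$ with $|y_0-f_k(x_0)|<r_k$, and mark one such point in each. Obtain $f_{k-1}$ by adding to $f_k$, for each marked point, the function
\[
x\mapsto5r_k\max\big(0,1-4|x-x_0|/R_k\big).
\]
Distinct marked points satisfy $|x_0-x_0'|>R_k-2r_k$, so these functions have disjoint supports. The Lipschitz constant thus increases by at most $20L^{-k}$, and the sum of these increases is less than $\eta$ for large $L$. Since $|y_0|\le|x_0|+r_k$, we have $|x_0|\ge r_{k+1}-r_k$. So the supports lie in $\{|x|\ge r_{k+1}/2\}$.

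Let us check \eqref{eq:dodge}. A point $(x,y)$ of a marked cluster has $|y-f_k(x)|<3r_k$ and $f_{k-1}(x)\ge f_k(x)+4r_k$, so it satisfies \eqref{eq:dodge}. Suppose that a point $(x,y)$ of an unmarked cluster violates it. Then $x$ lies in the support attached to some marked point $(x_0,y_0)$. Hence $|x-x_0|\le R_k/4$ and $|y-y_0|<7r_k+R_k/4\le R_k$, which contradicts the separation of the clusters.

We have $|f_0-f_{k-1}|\le5\sum_{j<k}r_j\le r_k/2$. So $|y-f_0(x)|\ge L/2$ for all points $(x,y)$ of level at most $N$. Moreover, uniformly in $N$,
\[
|f_0(x)|\le5\sum_{k:\ r_{k+1}\le2|x|}r_k=o(|x|).
\]
Let $N\to\infty$ along a subsequence for which $f_0$ converges locally uniformly. The limit $f$ is $\eta$-Lipschitz, has $f(0)=0$ and $f(x)=o(|x|)$, and satisfies $|y-f(x)|\ge L/2$ for all $(x,y)\in\cB_0$.

Finally, let $x\in\fc$ be large, and let $(x',y')$ be an integer point nearest to $(x,f(x))$. It lies in $\fc'$, has norm at least $T$, and satisfies $|y'-f(x')|\le1$. So it is not thin. It follows that $g_{x+f(x)\mathbf e}\Lambda_A\notin U(c'\vre)$ for a fixed $c'>0$, which proves the theorem with $c'\vre$ in place of $\vre$.
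\end{proof}

\section{Concluding remarks}\label{sec:rem}

\subsection{Larger approximating functions}
Assumption \eqref{eq:bound} keeps the probability that a given weight stays uncovered polynomially large in time. This is why the additive errors in Proposition \ref{prop:cond} are harmless. For $\psi(Q)=c/Q$ that probability is exponentially small, and our argument does not address the question in \cite{KMi1} about the codimension of badly approximable \emph{matrices} for a fixed weight. We also have no criterion when $Q\psi(Q)\log Q$ is unbounded but does not tend to infinity.

\subsection{The cost of varying the weights}
The proof of Theorem \ref{thm:bounded} allows $\vre$ to be a fixed power of $\eta$ for small $\eta$. A ray meets the thin part about once in every $\vre^{-d}$ units of time, and a typical encounter can be avoided by a bounded sideways displacement. This suggests that along a ray the best $\vre$ satisfies $\vre^d\asymp\eta$. We have not proved this.

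\subsection{Other homogeneous spaces}
The argument of \S\S\ref{sec:pos}--\ref{sec:zero} uses only Lemma \ref{lem:geom}, Proposition \ref{prop:cond} and the polynomial bound on the number of cells. It is natural to look for a capacity criterion for exceptional directions in shrinking target problems on other quotients of higher rank. This would require a substitute for the pair correlation formula in \eqref{eq:rogers}.

\begin{thebibliography}{HSSZ}

\bibitem[AM]{AM} R.\ Anttila and M.\ Myllyoja, \textsl{Dvoretzky covering problem for general measures}, arXiv:2601.11470.

\bibitem[BPV]{BPV} D.\ Badziahin, A.\ Pollington and S.\ Velani, \textsl{On a problem in simultaneous Diophantine approximation: Schmidt's conjecture}, Ann.\ of Math.\ {\bf 174} (2011), 1837--1883.

\bibitem[BG1]{BG1} M.\ Bj\"orklund and A.\ Gorodnik, \textsl{Effective multiple equidistribution of translated measures}, arXiv:2105.05468.

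\bibitem[BG2]{BG2} M.\ Bj\"orklund and A.\ Gorodnik, \textsl{Poisson approximation and Weibull asymptotics in the geometry of numbers}, arXiv:2201.05116.

\bibitem[DF]{DF} D.\ Dolgopyat and B.\ Fayad, \textsl{Deviations of ergodic sums for toral translations II. Boxes}, arXiv:1211.4323.

\bibitem[DRS]{DRS} B.\ Durand, A.\ Romashchenko and A.\ Shen, \textsl{Fixed-point tile sets and their applications}, J.\ Comput.\ System Sci.\ {\bf 78} (2012), 731--764.

\bibitem[EKL]{EKL} M.\ Einsiedler, A.\ Katok and E.\ Lindenstrauss, \textsl{Invariant measures and the set of exceptions to Littlewood's conjecture}, Ann.\ of Math.\ {\bf 164} (2006), 513--560.

\bibitem[Gac]{Gac} P.\ G\'acs, \textsl{Reliable cellular automata with self-organization}, J.\ Stat.\ Phys.\ {\bf 103} (2001), 45--267.

\bibitem[Gal]{Ga} P.\ Gallagher, \textsl{Metric simultaneous diophantine approximation}, J.\ London Math.\ Soc.\ {\bf 37} (1962), 387--390.

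\bibitem[Har]{Har} T.\,E.\ Harris, \textsl{A lower bound for the critical probability in a certain percolation process}, Proc.\ Cambridge Philos.\ Soc.\ {\bf 56} (1960), 13--20.

\bibitem[HSSZ]{HSSZ} M.\ Hauke, A.\ Shubin, E.\ Stefanescu and A.\ Zafeiropoulos, \textsl{Circle coverings driven by arithmetic sequences: a percolation approach to Diophantine approximation and fractal intersections}, arXiv:2604.02005.

\bibitem[Haw]{Haw} J.\ Hawkes, \textsl{Trees generated by a simple branching process}, J.\ London Math.\ Soc.\ (2) {\bf 24} (1981), 373--384.

\bibitem[Ka1]{Ka1} J.-P.\ Kahane, \textsl{Some random series of functions}, 2nd ed., Cambridge University Press, 1985.

\bibitem[Ka2]{Ka2} J.-P.\ Kahane, \textsl{Recouvrements al\'eatoires et th\'eorie du potentiel}, Colloq.\ Math.\ {\bf 60/61} (1990), 387--411.

\bibitem[KM1]{KM1} D.\ Kleinbock and G.\,A.\ Margulis, \textsl{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Sinai's Moscow Seminar on Dynamical Systems, Amer.\ Math.\ Soc., 1996, 141--172.

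\bibitem[KM2]{KM2} D.\ Kleinbock and G.\,A.\ Margulis, \textsl{On effective equidistribution of expanding translates of certain orbits in the space of lattices}, Number Theory, Analysis and Geometry, Springer, 2012, 385--396.

\bibitem[KMi1]{KMi1} D.\ Kleinbock and S.\ Mirzadeh, \textsl{Dimension estimates for the set of points with non-dense orbit in homogeneous spaces}, Math.\ Z.\ {\bf 295} (2020), 1355--1383.

\bibitem[KMi2]{KMi2} D.\ Kleinbock and S.\ Mirzadeh, \textsl{Dimension drop for diagonalizable flows on homogeneous spaces}, arXiv:2207.13155.

\bibitem[KN]{KN} D.\ Kleinbock and V.\ Neckrasov, \textsl{Bounded trajectories of quasi-rays on homogeneous spaces and Diophantine approximation with weight functions}, arXiv:2607.17021.

\bibitem[Ly]{Ly} R.\ Lyons, \textsl{Random walks, capacity and percolation on trees}, Ann.\ Probab.\ {\bf 20} (1992), 2043--2088.

\bibitem[MP]{MP} P.\ M\"orters and Y.\ Peres, \textsl{Brownian motion}, Cambridge University Press, 2010.

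\bibitem[PP]{PP} R.\ Pemantle and Y.\ Peres, \textsl{Galton--Watson trees with the same mean have the same polar sets}, Ann.\ Probab.\ {\bf 23} (1995), 1102--1124.

\bibitem[R]{R} C.\,A.\ Rogers, \textsl{Mean values over the space of lattices}, Acta Math.\ {\bf 94} (1955), 249--287.

\bibitem[Sc]{Sc} W.\,M.\ Schmidt, \textsl{A metrical theorem in diophantine approximation}, Canad.\ J.\ Math.\ {\bf 12} (1960), 619--631.

\bibitem[Sh]{Sh} L.\,A.\ Shepp, \textsl{Covering the circle with random arcs}, Israel J.\ Math.\ {\bf 11} (1972), 328--345.

\bibitem[Sie]{Sie} C.\,L.\ Siegel, \textsl{A mean value theorem in geometry of numbers}, Ann.\ of Math.\ {\bf 46} (1945), 340--347.

\bibitem[Sim]{Si} D.\ Simmons, \textsl{A Hausdorff measure version of the Jarn\'ik--Schmidt theorem in Diophantine approximation}, Math.\ Proc.\ Cambridge Philos.\ Soc.\ {\bf 164} (2018), 413--459.

\bibitem[Wu]{Wu} C.\ Wu, \textsl{$\mathbf{Bad}(\mathbf r;\mathbf s)$ is hyperplane absolute winning}, arXiv:2609.22016.

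\bibitem[Zh]{Zh} Y.\ Zhou, \textsl{The higher-dimensional Shepp problem: an exact criterion for random ball coverings of tori}, arXiv:2609.02156.

\end{thebibliography}

\end{document}
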